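\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of #1.}\enspace}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\Large\bf A Sharp Level Set Condition for Prescribing\\ the Paneitz Curvature on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.} Let $K$ be a positive Morse function on $S^n$, $n\ge7$, whose Laplacian does not vanish at its critical points, and let $h=K^{-(n-4)/4}$. We show that $K$ is the Paneitz curvature of a conformal metric whenever a homology class of the sublevel sets of $h$ appears at a critical point with $\D K<0$ and disappears at most $\min h$ higher. No pinching is required. The threshold $\min h$ is optimal: we construct unsolvable examples for every larger multiple of it. We also improve the known global pinching theorems. All the results hold for the scalar curvature in dimension $n\ge5$.

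\medskip\noindent{\bf Mathematics Subject Classification:} 35J60, 53C21, 58E05.\\
{\bf Key words:} Paneitz curvature, Nirenberg problem, pinching, divided squares.
}

\section{Introduction and the Main Results}

Let $P$ be the Paneitz operator ($\s=2$) or the conformal Laplacian ($\s=1$) of the round sphere $S^n$. Set $m=n-2\s$ and $p=(n+2\s)/m$. Up to a constant factor, prescribing the corresponding curvature $K$ in the conformal class amounts to solving
\begin{equation}\label{eq}
Pu=Ku^p,\qquad u>0\qquad\mbox{on }S^n.
\end{equation}
We always assume $m>2$. This means $n\ge7$ for the Paneitz curvature and $n\geq5$ for the scalar curvature.

Following Aubin and Bahri \cite{AB}, Ben Ayed and El Mehdi \cite[Theorem 1.1]{BE} solved \eqref{eq} for $\s=2$ under a condition on the level sets of $K$. Their assumptions are as follows.\\
${\bf(A_0)}$ $K>0$ has nondegenerate critical points $y_0,\dots,y_s$, ordered by decreasing values of $K$, and $K(y_l)>K(y_{l+1})$ for some $l$.\\
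${\bf(A_1)}$ $\D K(y_i)<0$ for $i\le l$, and $\D K(y_i)>0$ for $i>l$.\\
${\bf(A_2)}$ The closure $\mathcal X$ of the union of the stable manifolds of $y_0,\dots,y_l$, for a Morse--Smale pseudogradient of $K$, is not contractible.\\
${\bf(A_3)}$ $\mathcal X$ can be deformed to a point in $\{K\ge\bar c\}$, where $0<\bar c<K(y_l)$.\\
They obtain a solution if, in addition, $K(y_0)/\bar c\le1+c_0$ for a small unspecified $c_0$. This keeps the argument below the energy of two bubbles.

Later work has mostly concerned the ratio $\max K/\min K$. For $\s=1$, Malchiodi and Mayer \cite{MM} find a solution if $K$ has two critical points with negative Laplacian and this ratio is at most $(3/2)^{\s/m}$. They allow $2^{\s/m}$ under an index-counting condition. They also give min-max results with assumptions localized in the range of $K$, by comparing min-max levels with those of blowing-up solutions. Tang and Zhou \cite{TZ} extended the two pinching theorems to other orders, including $\s=2$; see \cite{ABE,BE2} for multiplicity. Chen and Xu \cite{CX} state the index-counting theorem for $\s=1$ and ratios below $2^{2\s/m}$, although the authors of \cite{MM} report a step that they could not verify. Non-existence results in high dimensions can be found in \cite{Bi,BiE,MM}.

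Here we replace the pinching of \cite{BE} by an additive condition, and we show that this condition is sharp. The condition is expressed through
$$h=K^{-m/2\s},$$
the normalized energy of a bubble concentrated at a given point. Homology is taken with coefficients in $\mathbb Z_2$. We use two assumptions.\\
${\bf(H_0)}$ $K$ is a positive $C^2$ Morse function, and $\D K\neq0$ at its critical points. We denote by $y_0$ a global maximum point of $K$, and by $\K$ the set of critical points with $\D K<0$.\\
${\bf(H_1)}$ For some $a\le b$ and $k\geq 0$, a class in $\widetilde H_k(\{h\le a\})$ does not come from $\{h<a\}$ and vanishes in $\{h\le b\}$. The critical points of $h$ of index $k$ at the level $a$ belong to $\K$.

\begin{thm}\label{t1}
If $(H_0)$ and $(H_1)$ hold and $b\le a+h(y_0)$, then \eqref{eq} has a solution.
\end{thm}

\begin{cor}\label{c1}
Assume $(H_0)$. Then \eqref{eq} has a solution in each of the following cases.\\
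{\rm(i)} A local maximum point $y$ of $K$ is joined to a point $y'\ne y$ with $K(y')\ge K(y)$ by a path on which $h\le h(y)+h(y_0)$.\\
{\rm(ii)} $(A_0)$--$(A_3)$ hold and $\bar c^{\,-m/2\s}\le h(y_1)+h(y_0)$. In particular, one can take $1+c_0=2^{2\s/m}$ in \cite{BE}.
\end{cor}

\begin{thm}\label{t2}
Assume $(H_0)$. If some $y\in\K\setminus\{y_0\}$ satisfies
$$h(y)\,\bigl(\max h-h(y_0)\bigr)\le h(y_0)^2,$$
then \eqref{eq} has a solution. In particular, this is so if $\K$ has at least two points and
$$\frac{\max K}{\min K}\le\Bigl(\frac{1+\sqrt5}{2}\Bigr)^{2\s/m}.$$
\end{thm}

\begin{thm}\label{t3}
For every $\eta>0$ there is a smooth $K$ satisfying $(A_0)$--$(A_3)$, with four critical points, of which $y_0$ and $y_1$ are local maxima, such that
$$\bar c^{\,-m/2\s}\le h(y_1)+(1+\eta)\,h(y_0),\qquad K(y_1)/\min K\le1+\eta,$$
and \eqref{eq} has no solution.
\end{thm}

\begin{rem}\rm
{\bf i).} In Theorem \ref{t1} the level $a$ may lie above the energy of any number of bubbles, and no sign is imposed on $\D K$ between the levels $a$ and $b$. Case (ii) of the corollary is still a single-bubble statement; the main point there is its optimality.\\
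{\bf ii).} By Theorem \ref{t3}, the threshold $h(y_0)$ cannot be multiplied by any constant larger than $1$ in Theorem \ref{t1} or in either case of Corollary \ref{c1}. In particular, the theorem of \cite{BE} is false without its pinching assumption.\\
{\bf iii).} Since $\bigl(\frac{1+\sqrt5}2\bigr)^2>2$, Theorem \ref{t2} contains, on the sphere and for $\s=1,2$, both pinching theorems of \cite{MM,TZ} quoted above. It needs no index count.\\
{\bf iv).} We do not treat $n=5,6$ for $\s=2$. In our examples $K(y_0)/K(y_1)$ is large, so they do not decide whether the multiplicative constants in Corollary \ref{c1} and Theorem \ref{t2} are optimal.
\end{rem}

The existence proofs use the dual functional, in the sense of Clarke and Ekeland \cite{ClE}. It turns out to be subadditive, so the chains of its sublevel sets form a filtered commutative algebra. If \eqref{eq} has no solution, the critical points at infinity \cite{B} generate an exterior algebra, and Cartan's divided squares \cite{Ca} force its classes to survive for at least $h(y_0)$. The use of sums of bubbles and $\mathbb Z_2$ homology goes back to Bahri and Coron \cite{BC}.

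Section 2 contains the variational setting and the product. Section 3 describes the topology at infinity. The existence results are proved in Section 4, and Theorem \ref{t3} in Section 5.

\section{Variational Structure and Some Known Facts}

The operator $G=P^{-1}$ has kernel $\gamma_n|x-x'|^{-m}$, and so has $G=(-\D)^{-\s}$ on $\R^n$. We consider the equations
\begin{equation}\label{sub}
u=G(Ku^q),\qquad q=p-\tau,\qquad \tau\ge0\mbox{ small}.
\end{equation}
In the stereographic chart centered at a point, we multiply $u$ by $\rho=(1+|x|^2/4)^{-m/2}$. Then \eqref{sub} keeps its form, with coefficient $\tilde K=K\rho^\tau$. We write $B_r$ for balls centered at $0$ in $\R^n$, and $B=B_1$. We need three standard facts; see \cite{JLX} for this integral framework.

\smallskip\noindent{\bf(F1)} \cite{CLO,Li} The nonzero, nonnegative, locally bounded solutions of $v=G(v^p)$ on $\R^n$ are the bubbles $U_{a,t}=t^{-m/2}U((\cdot-a)/t)$, where $U=c_*(1+|x|^2)^{-m/2}$. They are extremal for the Sobolev inequality \cite{Lieb}. We put $S_n=\int U^{p+1}$ and $d\omega=U^{p+1}dx/S_n$.

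\smallskip\noindent{\bf(F2)} If $v=Gf$ is continuous and $|f|\le C|v|+\e$ on $B_2$, then
$$\|v\|_{C^1(B)}\le C'\Bigl(\e+\int|f|(1+|x|)^{-m}\Bigr).$$
To see this, split the integral defining $v(x)$ at a small multiple of the distance $2-|x|$, multiply by $(2-|x|)^m$, and absorb the near part. For $f\ge0$ and $\e=0$ this gives the Harnack inequality. It also follows that locally bounded rescalings of solutions, with $q\to p$ and coefficients tending to $1$, subconverge to $0$ or to a bubble. (The limit solves $v=c+G(v^p)$, and $c>0$ would make $G(v^p)$ infinite.)

\smallskip\noindent{\bf(F3)} Let $\mathcal D=x\cdot\n+m/2$. The kernels of $\n G$ and $\mathcal DG$ are antisymmetric. Hence $\int f\,\n Gf=0$ and $\int f\,\mathcal DGf=0$ for bounded $f$ with compact support. If $v=G(Hv^q)$, $\chi\in C_c^\infty$ and $v_\chi=v-G(\chi Hv^q)$, an integration by parts gives the Pohozaev identities
\begin{align}
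\int\n(\chi H)\,v^{q+1}&=-(q+1)\int\chi Hv^q\,\n v_\chi,\label{P1}\\
\int\Bigl(x\cdot\n(\chi H)+\frac{m\tau}2\chi H\Bigr)v^{q+1}&=-(q+1)\int\chi Hv^q\,\mathcal Dv_\chi.\label{P2}
\end{align}
Their global form is the Kazdan--Warner identity $\int(V\cdot\n K)u^{p+1}=0$, valid for solutions of \eqref{eq} and conformal vector fields $V$.

\smallskip
On $H^\s(S^n)$, with $\|u\|^2=\int uPu$, we define
$$I(u)=\frac n{\s S_n}\Bigl(\frac12\|u\|^2-\frac1{q+1}\int Ku_+^{q+1}\Bigr).$$
The nonzero critical points of $I$ are the positive solutions of \eqref{sub}. For $\tau>0$ the Palais--Smale condition holds. On the cone $\mathcal M=\{\mu\in L^1(S^n):\mu\ge0\}$ we define
$$\Phi(\mu)=\frac n{\s S_n}\Bigl(\frac q{q+1}\int\mu-\frac12\int f_\mu Gf_\mu\Bigr),\qquad f_\mu=K^{\frac1{q+1}}\mu^{\frac q{q+1}}.$$
Let $\A u=Ku_+^{q+1}$ and $\B\mu=Gf_\mu$.

\begin{lem}\label{dual}
We have $\Phi\circ\A\le I$ and $I\circ\B\le\Phi$. The maps $\A$ and $\B$ are inverse homotopy equivalences between corresponding pairs of sublevel sets. Moreover,
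$$\Phi(\mu+\mu')\le\Phi(\mu)+\Phi(\mu').$$
\end{lem}
\begin{pf}
The function $\frac12\|u\|^2-\int uf+\frac q{q+1}\int K^{-1/q}f^{(q+1)/q}$ is convex in $u$, and convex in $f\ge0$. Up to the normalizing factor, its minimum in $f$ is $I(u)$, attained at $f_{\A u}$. For $f=f_\mu$, its minimum in $u$ is $\Phi(\mu)$, attained at $\B\mu$. This gives the first two inequalities. By convexity, the segments from $u$ to $\B\A u$ and from $f_\mu$ to $f_{\A\B\mu}$ do not exceed the initial level, and they provide the homotopies.

For $\theta=q/(q+1)\ge1/2$ and $\alpha,\alpha',\beta,\beta'\geq 0$ we have
$$\bigl((\alpha+\alpha')(\beta+\beta')\bigr)^\theta\ge\bigl(\sqrt{\alpha\beta}+\sqrt{\alpha'\beta'}\bigr)^{2\theta}\ge(\alpha\beta)^\theta+(\alpha'\beta')^\theta.$$
Since the kernel of $G$ is positive, $\int f_\mu Gf_\mu$ is superadditive in $\mu$.
\end{pf}

Let $\alpha,\alpha'$ be singular simplices of $\mathcal M$ of dimensions $k,k'$. The map $(s,s')\mapsto\alpha(s)+\alpha'(s')$ is defined on a product of simplices, which is triangulated by the monotone lattice paths from $(0,0)$ to $(k,k')$. Let $\alpha\alpha'$ be the resulting chain. This is the shuffle product; it is commutative and associative, and it satisfies the Leibniz rule. Let $\alpha\prec\alpha'$ be the part given by the paths through $(1,0)$. Then $\alpha\alpha'=\alpha\prec\alpha'+\alpha'\prec\alpha$ if $k+k'\ge1$. We extend both operations bilinearly and set $\gamma(X)=X\prec X$.

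\begin{lem}\label{div}
If the chain $X$ has degree $k\ge2$, then $\p\gamma(X)=X\,\p X$.
\end{lem}
\begin{pf}
The faces of $\alpha\prec\alpha'$ are obtained by deleting a vertex from a path. Faces obtained by deleting a corner cancel in pairs, except those which begin with $(0,0),(1,1)$. Call the sum of the latter $D(\alpha,\alpha')$. Then
$$\p(\alpha\prec\alpha')=(\p_0\alpha)\alpha'+\sum_{i\ge1}(\p_i\alpha\prec\alpha'+\alpha\prec\p_i\alpha')+D(\alpha,\alpha').$$
The form $D$ is symmetric. Also $D(\alpha,\alpha)=0$, because reflection in the diagonal fixes no path from $(1,1)$ to $(k,k)$. Hence $D(X,X)=0$, and the other terms add up to $X\,\p X$.
\end{pf}

\section{Topology at Infinity}

For $\s=1$, the classification and the Morse indices of the blowing-up solutions considered in this section are due to Malchiodi and Mayer \cite{MM1,MM2}; see \cite{TZ} for the critical points at infinity in other orders. We give a direct proof, since we also need to identify the generators as products. The first lemma requires no energy bound and will be used again in Section 5.

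\begin{lem}\label{one}
Let $0\le\tau_j\to0$, $0<t_j\to0$ and $0<\e_j\le C$. Let $|F_j|\le C(1+|x|^2)$ on $\R^n$, with $F_j\to F$ in $C^2$ near $0$. Suppose that $\kappa_j(x)=\e_j(F_j(t_jx)-F_j(0))$ satisfies $-1\le\kappa_j\le C$. Let $v_j$ be positive and continuous, with
$$v_j=G\bigl((1+\kappa_j)v_j^{p-\tau_j}+g_j\bigr),$$
where $g_j\ge0$ vanishes on any given ball for large $j$. If $v_j$ converges locally uniformly to a bubble, then
$$\n F_j(0)=O(t_j),\qquad\tau_j=O(\e_jt_j^2),\qquad\D F(0)\le0.$$
\end{lem}
\begin{pf}
Identify $\R^n$ with the punctured sphere by $\omega=(2x,|x|^2-1)/(1+|x|^2)$, and integrate with respect to $d\omega$. Fix a radial cut-off $\chi\geq0$, $\chi\not\equiv0$. After a convergent sequence of translations, dilations and normalizations, we may assume that $w=v_j/U-1\to0$ locally uniformly and that $\int\chi w\omega_i=0$ for $i\le n+1$. Indeed, the derivatives of $U_{a,t}$ in its parameters span the functions $U\omega_i$, so a degree argument applies. This moves the base point of $F_j$ by $O(t_j)$, which affects neither the assumptions nor the conclusions. We now drop the index $j$, except in $F_j$.

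The operator $\mathcal G\varphi=U^{-1}G(U^p\varphi)$ is a multiple of $P^{-1}$. It fixes the constants, and the kernel of $1-p\mathcal G$ is spanned by the $\omega_i$. With $k=(1+\kappa)U^{-\tau}$, the equation reads $w=p\mathcal Gw+\mathcal GE$, where
\begin{gather*}
E=(k-1)+(qk-p)w+N,\\
N=k\bigl((1+w)^q-1-qw\bigr)+gU^{-p}\ge0.
\end{gather*}
Fix $1<s<n/m$. As $\mathcal G$ maps $L^1$ compactly into $L^s$, we have $\int E\omega_i=0$ and $\|w\|_s\le C\|E\|_1$.

Put $\theta=\e(t|\n F_j(0)|+t^2)$ and $\Theta=\theta+\tau+\int N$. Then $|\kappa|\le C\theta(1+|x|^2)$, and so $\|k-1\|_1\le C(\theta+\tau)$. Also $qk-p\to0$ in the space dual to $L^s$. Therefore
$$\|w\|_s+\|E\|_1\le C\Theta,\qquad\|(qk-p)w\|_1=o(\Theta).$$
By (F2), $w=O(\Theta)$ on compact subsets of $\R^n$, and hence $N=O(w^2)=o(\Theta)$ there. Up to $o(\Theta)$, the mass of $N$ thus concentrates at the pole, where $\omega=(0,\dots,0,1)$. By Taylor's formula and symmetry, the relations $\int E\omega_i=0$ become
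$$\e t\,\n F_j(0)=o(\Theta),\qquad\int N+c_1\tau+c_2\e t^2\D F(0)=o(\Theta).$$
Here $c_1=-\int\omega_{n+1}\log U>0$ and $c_2=\frac1{2n}\int|x|^2\omega_{n+1}>0$. It follows that $\Theta=O(\e t^2)$, and the three conclusions follow.
\end{pf}

\begin{pro}\label{blow}
Let $K$ satisfy $(H_0)$, let $K_j\to K$ in $C^2$, and let $0\le\tau_j\to0$. Let $u_j$ be positive solutions of the corresponding equations \eqref{sub}, with $u_j\rightharpoonup0$ in $H^\s$. Then $\tau_j>0$ for large $j$. Along a subsequence there is a nonempty $J\subset\K$ such that $u_j$ is, up to $o(1)$ in $H^\s$, a sum of functions
$$K(y)^{-1/(p-1)}U_{\sqrt{\tau_j}\,b,\sqrt{\tau_j}\,\ell},\qquad y\in J.$$
Each of them is written in the chart centered at the critical point of $K_j$ near $y$, and $(b,\ell)$ depends only on $y$.
\end{pro}
\begin{pf}
Let $d$ be the distance to the set of critical points of $K_j$ near $\K$, and let $\nu=2\s/(q-1)=m/2+O(\tau)$. We drop the index $j$.

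{\bf Step 1.} We have $\max u\ge c$ and $u\rightharpoonup0$, so $\max u=t^{-\nu}\to\infty$. Rescaling at a maximum point $a$ and applying Lemma \ref{one}, we get $\tau=O(t^2)$ and $d(a)=O(t)$. In particular $t^\tau\to1$.

If $\max d^\nu u$ were unbounded, rescaling at a point where it is attained would produce a bubble of scale $o(d)$. This also contradicts Lemma \ref{one}. Hence
$$u\le C(t+d)^{-m/2},$$
and $u\to0$ locally uniformly off $\K$.

{\bf Step 2.} For a small fixed $\eta$, let $\varrho=\max\{d(x):d(x)^{m/2}u(x)\ge\eta\}$. Then $\varrho\to0$, and $\varrho\ge t$ because of the bubble at $a$. Fix $n/p<\beta<m$. On $\{d\ge\varrho\}$ we have
$$Ku^{q-1}\le C\eta^{q-1}d^{-2\s},\qquad G(1_{d<\varrho}Ku^q)\le C\varrho^{m/2}d^{-m}.$$
Since $G(d^{-2\s-\beta})\le Cd^{-\beta}$, absorption gives $u\le C\varrho^{\beta-m/2}d^{-\beta}$ on this set. We insert this bound in the equation and use $\beta q>n$. This gives
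\begin{equation}\label{decay}
u\le C\varrho^{m/2}d^{-m}\quad\mbox{on }\{d\ge\varrho\},\qquad\int u^q\le C\varrho^{m/2}.
\end{equation}

{\bf Step 3.} Take the chart centered at the critical point, near some $y\in\K$, at which $\varrho$ is realized. The functions $\varrho^{m/2}u(\varrho x)$ converge off $0$ to a nonzero solution $v$ of $v=K(y)G(v^p)$, with $v\le C\min(|x|^{-m/2},|x|^{-m})$. The Kelvin transform of $v$ is locally bounded, so $v$ is a multiple of a bubble.

Apply \eqref{P1} and \eqref{P2} with a fixed cut-off near $y$. By \eqref{decay} and (F2), the right-hand sides and the terms containing $\n\chi$ are $O(\varrho^m)=o(\varrho^2)$. Dividing \eqref{P1} by $\varrho$, we get $D^2K(y)\int x\,v^{p+1}=0$, so $v$ is radial. Dividing \eqref{P2} by $\varrho^2$, we then get
$$\frac{\D K(y)}n\int|x|^2v^{p+1}+\frac{m\tau}{2\varrho^2}\int\chi\tilde Ku^{q+1}\longrightarrow0.$$
As the energy is bounded, $\tau\ge c\varrho^2$. Thus $\tau$, $\varrho^2$ and $t^2$ are comparable, and $u\le C\varrho^{m/2}(\varrho+d)^{-m}$.

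At each point of $\K$, the rescaling by $\sqrt\tau$ therefore converges to $0$ or to a multiple of a bubble. The convergence of $Ku^q$ is dominated in $L^{(p+1)/p}$, which gives the assertion in $H^\s$.
\end{pf}

For $J\subset\K$ let $h(J)=\sum_{y\in J}h(y)$, and let $\Gamma$ be the set of these numbers, including $h(\emptyset)=0$. Fix $L>2h(\K)$. In the rest of this section we assume $(H_0)$ and the following.\\
${\bf(N)}$ The numbers $h(y)$, $y\in\K$, are linearly independent over $\mathbb Q$, and \eqref{eq} has no solution of energy at most $L+1$.

It is convenient to pass to the limit in the chain complex. Fix $0<\tau_j\to0$ and a nonprincipal ultrafilter on $\mathbb N$. From now on, a \emph{chain} $X$ is a sequence of singular chains $X_j$ of $\mathcal M$ of a fixed degree. Two sequences are identified if they agree along the ultrafilter. The \emph{level} $|X|$ is the limit of the maximum of $\Phi$, for $\tau=\tau_j$, on the support of $X_j$. By Lemma \ref{dual},
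$$|XY|\le|X|+|Y|,\qquad|\gamma(X)|\le2|X|.$$
Let $H_c$ be the homology of the complex $\{|X|\le c\}/\{|X|<c\}$. The product induces maps $H_c\otimes H_{c'}\to H_{c+c'}$.

For $y\in\K$ and $\xi=(b,\ell)\in\R^n\times(0,\infty)$ we define, in the chart at $y$,
$$z_y(\xi)=(K(y)\tau^\s)^{-1/(q-1)}\,U_{b,\ell}(x/\sqrt\tau).$$
Let $E_y$ be the negative space of $D^2h(y)$. With $\ell_y>0$ as determined below, $\delta$ small and $s_0$ large, put
$$d_y(s,a)=s\,z_y(a/\sqrt\tau,\ell_y),\qquad0\le s\le s_0,\quad a\in E_y,\quad|a|\le\delta.$$
Let $X_y$ be the chain given by the disc $\A\circ d_y$. It has degree $1+\dim E_y$.

\begin{pro}\label{hom}
{\rm(a)} If $c'<c\le L$ and $(c',c]\cap\Gamma=\emptyset$, then the complex $\{|X|\le c\}/\{|X|\le c'\}$ is acyclic.\\
{\rm(b)} For $J\subset\K$, the space $H_{h(J)}$ has dimension one and is generated by $X_J=\prod_{y\in J}X_y$. Here $X_\emptyset$ is the point $0$.
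\end{pro}
\begin{pf}
A nonzero weak limit of critical points would solve \eqref{eq}. So, by (N), Proposition \ref{blow} describes all nonzero critical points of $I$ below $L+1$. Their values tend to $\Gamma$, and the deformation lemma gives (a). The point $0$ is a nondegenerate local minimum, which gives (b) for $J=\emptyset$. Now fix $J\ne\emptyset$.

{\bf Step 1: expansions.} Let $\xi=(\xi_y)_{y\in J}$ vary in a compact set, and put $z=\sum z_y(\xi_y)$. Derivatives $\p$ are taken in $\xi$; note that $|\p^iz_y|\le Cz_y$. We have
\begin{equation}\label{res}
\|\p^i\n I(z)\|=O(\tau),\qquad i\le2.
\end{equation}
Indeed, we estimate $Pz-Kz^q$ in $L^{(p+1)/p}$. After rescaling, the error made by each bubble is $O\bigl(\tau(1+|x|^2)U^p\bigr)$, which has norm $O(\tau)$ because $n+2\s>4$. Near $y$, the interaction error is $O(\tau^{m/4}z_y^{q-1})$. Its norm is $O\bigl((\tau^{m/2}+\tau^{(n+2\s)/4})|\log\tau|\bigr)=o(\tau)$. The derivatives satisfy the same bounds.

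The interaction terms in $I(z)$ are $O(\tau^{m/2})=o(\tau)$. Expanding the integral $\int\tilde K(\sqrt\tau x)U_{b,\ell}^{q+1}$, we obtain, in $C^2$ with respect to $\xi$,
\begin{gather*}
I(z)=\sum_{y\in J}\bigl(c_y+\tau\varphi_y(\xi_y)\bigr)+o(\tau),\\
\varphi_y(b,\ell)=c_1D^2h(y)(b,b)+c_2\ell^2-c_3\log\ell+c_4.
\end{gather*}
Here $c_y\to h(y)$, and $c_1,c_2,c_3$ are positive constants depending on $y$; the sign of $c_2$ comes from $\D K(y)<0$. Thus $\varphi_y$ has a unique critical point $(0,\ell_y)$, which is nondegenerate and has index $\dim E_y$. We normalize $\varphi_y(0,\ell_y)=0$. By \eqref{res}, for bounded $r_y$ and $\|v\|=O(\tau)$,
\begin{equation}\label{exp}
I\Bigl(\sum(1+\sqrt\tau\,r_y)z_y+v\Bigr)=\sum\bigl(c_y+\tau\varphi_y-\tau c_y'r_y^2\bigr)+o(\tau),\qquad c_y'>0.
\end{equation}

{\bf Step 2: the critical point.} Let $T$ be the span of the derivatives $\p_kz$. Up to $o(1)$ in norm, the operator $v\mapsto G(qKz^{q-1}v)$ is a sum of $\#J$ conformal copies of $p\mathcal G$ whose mutual products tend to $0$. The eigenvalues of $p\mathcal G$ are $p$ (simple), $1$ (with multiplicity $n+1$), and numbers bounded away from $1$ below it. Hence $I''(z)$ is uniformly invertible on $T^\perp$, with index $\#J$.

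The implicit function theorem gives a $C^1$ map $w(\xi)\in T^\perp$, unique in a fixed small ball, such that $u(\xi)=z+w$ satisfies $\n I(u(\xi))\in T$. Moreover $\|w\|=O(\tau)$. By homogeneity we have the pointwise inequalities
\begin{align*}
z\,|(z+w)_+^{q-1}-z^{q-1}|&\le C(z^{q-1}|w|+|w|^q),\\
z\,|\mathcal R|+z^2|\p_z\mathcal R|&\le C(z^{q-1}w^2+|w|^{q+1}),
\end{align*}
where $\mathcal R(z,w)=(z+w)_+^q-z^q-qz^{q-1}w$. The first one and \eqref{res} give $\|I''(u(\xi))\p z\|=O(\tau)$. Differentiating the equations for $w$, we deduce $\|\p w\|=O(\tau)$. Next,
$$\Lambda_k(\xi):=I'(u(\xi))\p_kz=\p_kI(z)+\langle\p_k\n I(z),w\rangle-\frac n{\s S_n}\int K\mathcal R\,\p_kz.$$
By \eqref{res} and the two inequalities, the last two terms are $O(\tau^2)$ in $C^1$. So $\Lambda/\tau\to\n\sum\varphi_y$ in $C^1$, and $\Lambda$ has a unique zero $\xi_J$, which tends to $(0,\ell_y)_{y\in J}$.

By Proposition \ref{blow} and (N), any critical point with value near $h(J)$ has the form $u(\xi)$. Thus $u_J=u(\xi_J)$ is the only one. At $u_J$, the vectors $\p_ku$ are $I''$-orthogonal to $T^\perp$, and $I''(\p_ku,\p_lu)=\p_l\Lambda_k+O(\tau^2)$. Hence $u_J$ is nondegenerate, of index $\sum_{y\in J}(1+\dim E_y)$. Its value is $c_J=\sum c_y+o(\tau)$. In particular $\dim H_{h(J)}=1$.

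{\bf Step 3: the generator.} Let $D_y$ be the part of the domain of $d_y$ where $s=1+\sqrt\tau r$, $a=\sqrt\tau b$, $|r|\le1$ and $|b|\le1$. The function $a\mapsto\int\tilde K(a+\sqrt\tau x)U_{0,\ell_y}^{q+1}dx$ converges in $C^2$ near $0$ to $S_nK$, and its gradient at $0$ is $o(\sqrt\tau)$. So, for $a\in E_y$ with $\sqrt\tau\le|a|\le\delta$, it exceeds its value at $0$ by at least $c|a|^2$.

Now $s\mapsto I(sz_y)$ increases and then decreases. Together with \eqref{exp}, this shows that $I\circ d_y\le c_y+o(\tau)$ everywhere, and that $I\circ d_y\le c_y-c\tau$ off the interior of $D_y$. Moreover $|\p X_y|<h(y)$. By subadditivity, $X_J$ lies below $c_J+o(\tau)$. Modulo $\{\Phi\le c_J-c\tau\}$, with a smaller $c$, it is represented by the map $\sum\A d_y$ on $\prod D_y$.

On this product, $(\sum d_y^{q+1})^{q/(q+1)}=\sum d_y^q+O(\tau^{mq/4})$ uniformly, and $mq/4>1$. Hence
$$\B\Bigl(\sum\A d_y\Bigr)=\sum(1+q\sqrt\tau\,r_y)\,z_y(b_y,\ell_y)+O(\tau).$$
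By \eqref{exp}, this map is homotopic, as a map into the pair of sublevel sets $(\{I\le c_J+\tau\},\{I\le c_J-c\tau\})$, to
$$e(r,b)=u(\xi_J+b)+q\sqrt\tau\sum r_y\,z_y(\xi_{J,y}+b_y).$$
By Step 2, $I(u(\xi_J+b))\le c_J-c\tau|b|^2$ and $\|\n I(u(\xi_J+b))\|\le C\tau|b|$. It follows that
$$I(e(r,b))\le c_J-c\tau(|r|^2+|b|^2),\qquad e(0,0)=u_J.$$
So $e$ is a descending disc through $u_J$, tangent to a maximal negative subspace of $I''(u_J)$. It therefore generates the critical group of $u_J$ \cite{Ch}, and (b) follows.
\end{pf}

\section{Proof of Theorems \ref{t1}, \ref{t2} and Corollary \ref{c1}}

Both theorems follow from a lower bound on the level at which a class can be killed.

\begin{pro}\label{gap}
Assume $(H_0)$ and {\rm(N)}. Let $c\in\Gamma$, and let $Y$ be a chain such that $|\p Y|=c$ and $\p Y$ is nonzero in $H_c$. Then $|Y|\ge c+h(y_0)$.
\end{pro}
\begin{pf}
Suppose that $c'=|\p X_y|>0$ and that $\p X_y$ vanishes in $H_{c'}$. Then we can lower $|\p X_y|$ by adding to $X_y$ a chain of level at most $c'$. This does not change the classes of the products $X_J$. By Proposition \ref{hom}, after finitely many such steps we reach the following alternative for each $y\in\K$:
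\begin{equation}\label{alt}
|\p X_y|\le0,\qquad\mbox{or}\qquad\p X_y\mbox{ generates }H_{h(J)}\mbox{ for some }J\ne\emptyset.
\end{equation}
Let $r>0$ be the smallest of the numbers $h(y_0)$ and $h(y)-|\p X_y|$, $y\in\K$. By the Leibniz rule, $|\p X_J|\le h(J)-r$ for all $J$.

We first prove the proposition with $r$ in place of $h(y_0)$. Suppose that $|Y|<c+r$. By Proposition \ref{hom}, we can lower the level of $Y$ to $c$ by adding boundaries and chains $X_J$ with $c<h(J)<c+r$. This changes $\p Y$ only by chains of level less than $c$. Thus $\p Y$ vanishes in $H_c$, a contradiction.

It remains to show that $r=h(y_0)$. Otherwise $|\p X_y|=h(y)-r>0$ for some $y$. By \eqref{alt}, $\p X_y$ generates $H_{h(J)}$ for some $J\neq\emptyset$, and $y\notin J$ since $h(J)<h(y)$. In particular $X_y$ has degree at least $2$. By Lemma \ref{div} and Proposition \ref{hom},
$$\p\gamma(X_y)=X_y\,\p X_y\quad\mbox{generates }H_c,\qquad c=h(J\cup\{y\})=2h(y)-r.$$
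Now $|\gamma(X_y)|\le2h(y)$, and $2h(y)\notin\Gamma$ by (N). Adding a boundary to $\gamma(X_y)$, we obtain a chain with the same boundary and of level less than $2h(y)=c+r$. This contradicts the previous paragraph.
\end{pf}

Suppose that $K$ satisfies $(H_0)$ and that \eqref{eq} has no solution. By Proposition \ref{blow} with $\tau_j=0$, no function sufficiently $C^2$-close to $K$ admits a solution of energy at most $L+1$. We may therefore perturb $K$ in two steps. We first replace $h$ by $h+\e$, which makes the inequalities assumed in Theorems \ref{t1} and \ref{t2} strict. We then add small constants to $h$ near its critical points, so that the critical values become rationally independent. After this, (N) holds.

\medskip
\begin{pfn}{Theorem \ref{t1}}
Assume that there is no solution, and perturb as above. The class in $(H_1)$ now appears at a single critical point $y\in\K$. It vanishes at a level $b<h(y)+h(y_0)$. It is represented by a cycle $Z_0$, which is the sum of the disc $\{a\in E_y:|a|\le\delta\}$ and a chain in $\{h<h(y)\}$. Write $Z_0=\p Y_0$, with $Y_0$ in $\{h\le b\}$.

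Let $\delta_x$ be the function equal to $U_{0,\sqrt\tau}$ in the chart centered at $x$, and let $\theta(s,x)=sK(x)^{-1/(p-1)}\delta_x$. As $\tau\to0$, uniformly on $[0,s_0]\times S^n$,
$$I(\theta(s,x))\longrightarrow h(x)g(s),\qquad g(s)=\frac n\s\Bigl(\frac{s^2}2-\frac{s^{p+1}}{p+1}\Bigr).$$
Here $\max g=g(1)=1$, $g(0)=0$ and $g(s_0)<0$. The chain $Y=\A\theta([0,s_0]\times Y_0)$ therefore has level at most $b$.

Up to chains of level less than $h(y)$, the boundary of $Y$ is the image of $[0,s_0]\times\{|a|\le\delta\}$. Interpolating the amplitudes, centers and scales of the bubbles deforms this image into $X_y$. The level stays at most $h(y)$ during the deformation, and stays less than $h(y)$ on the boundary. Thus $\p Y$ generates $H_{h(y)}$. Proposition \ref{gap} gives $b\ge h(y)+h(y_0)$, a contradiction.
\end{pfn}

\begin{pfn}{Corollary \ref{c1}}
In case (i), take $k=0$, $a=h(y)$ and the class $[y]+[y']$. It does not come from $\{h<a\}$, because $y$ is isolated in $\{h\le a\}$. All local maxima of $K$ belong to $\K$.

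In case (ii), $(A_2)$ forces $l\ge1$. Take $a=h(y_1)$ and $b=\bar c^{\,-m/2\s}$. If $a=h(y_0)$, then $\{h\le a\}$ is a finite set with at least two points. Otherwise $\{h<a\}$ is contractible, and $\{h\le a\}$ is obtained from it, up to homotopy, by attaching at least one cell. In both cases $\{h\le a\}$ carries a reduced class which does not come from $\{h<a\}$. The flow of the pseudogradient and $(A_3)$ contract $\{h\le a\}$ in $\{h\le b\}$. So $(H_1)$ holds.
\end{pfn}

\begin{pfn}{Theorem \ref{t2}}
Assume that there is no solution, and perturb as above. We may take for $y$ the point of $\K$ with the second smallest value of $h$. Put $\lambda=\max h/h(y_0)$. The assumption gives
$$\lambda h(y)<h(y)+h(y_0),\qquad h(y)<2h(y_0).$$
In the second case of \eqref{alt} we would have $J=\{y_0\}$, and Proposition \ref{gap} would give $h(y)\ge2h(y_0)$. Hence $|\p X_y|\le0$.

If $\p X_y$ is nonzero in $H_0$, we add $X_{y_0}$, whose boundary generates $H_0$. We can then arrange that $|\p X_y|<0$. Scaling along rays shows that the negative sublevel sets of $I$ are homotopy equivalent to $\{u:u_+\ne0\}$, which is contractible. So $X_y$ can be completed to a cycle $Z$ which generates $H_{h(y)}$. Using Lemma \ref{dual}, we view $Z$ in $H^\s$.

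Let $I^1\le I$ be the functional of the constant $\max K$. Its critical points are uniformly bounded as $\tau\to0$. Otherwise Lemma \ref{one}, with $\e_j=\tau_j$ and $F_j=(\rho^{\tau_j}-1)/\tau_j$, would give $\tau_j=O(\tau_jt_j^2)$. By (F1), its nonzero critical values therefore tend to $h(y_0)$. Hence its sublevel sets above $h(y_0)+o(1)$ are contractible, and $Z=\p Y'$ with $I^1\le h(y)+o(1)$ on $Y'$.

Let $\kappa^{q-1}=\max K/\min K$, so that $\kappa^2\to\lambda$. We have
$$I(\kappa u)\le\kappa^2I^1(u),\qquad I(su)\le s^2I(u)\quad(s\ge1).$$
So $\kappa Y'$, together with the cylinder $\{sZ:1\le s\le\kappa\}$, is a chain with boundary $Z$ and level at most $\lambda h(y)$. This contradicts Proposition \ref{gap}.

The last assertion follows from $h(y)\le\lambda h(y_0)$, since $\lambda(\lambda-1)\le1$ for $1\le\lambda\le(1+\sqrt5)/2$.
\end{pfn}

\section{Proof of Theorem \ref{t3}}

The function $K$ will be the sum of a constant, a small perturbation $F$, and a tall peak $\psi$ placed far from the critical points of $F$. A solution would look like a bubble interacting with the peak. We first determine the forces that the peak can exert on a bubble. We then choose $F$ so that it balances none of them.

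\begin{lem}\label{small}
Let $0<\mu_j\to0$ and $0\le v_j\le C|x|^{-m/2}$ on $B$. If $\int_B|x|^2v_j^{p+1}\le C\mu_j^2$, then $\int_Bv_j^p=o(\mu_j)$.
\end{lem}
\begin{pf}
Let $r=(\e\mu_j)^{2/m}$. The ball $B_r$ contributes at most $C\e\mu_j$. Since $2p<n+2\s$, we have $\int_{B\setminus B_r}|x|^{-2p}=o(r^{-2\s})=o(\mu_j^{1-p})$. By H\"older's inequality, $B\setminus B_r$ contributes $o(\mu_j)$.
\end{pf}

Given a radial function $\psi\ge0$, we consider the problem
\begin{equation}\label{model}
w=A+G(\psi w^p),\qquad-\int X\cdot\n\psi\,w^{p+1}=nAM,\qquad M=\int\psi w^p.
\end{equation}
Here $A>0$ is a constant. The function $w(X)>0$ is continuous on $\R^n\setminus\{0\}$, bounded at infinity, and $O(|X|^{-m/2})$ near $0$. Let $\Sigma(\psi)$ be the set of pairs
$$T=A^{p+1}/S_n,\qquad\beta=M/A^p$$
arising from solutions. When $\psi=1_B$ we require $w$ to be radial, and the second equation means $|S^{n-1}|\,w(1)^{p+1}=nAM$.

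\begin{lem}\label{ind}
The set $\Sigma(1_B)$ is the graph of a function $T(\beta)$, $\beta>|B|$, and $\int T\,d\beta\le2\s/m$.
\end{lem}
\begin{pf}
Since $w>A$, we have $\beta>|B|$.

\emph{Uniqueness.} Take two solutions with the same $\beta$. Put $W_i=w_i/A_i$ and $\lambda_i=A_i^{p-1}$, and suppose that $\lambda_2>\lambda_1$. Then $\int_BW_1^p=\int_BW_2^p$, and the second equation in \eqref{model} gives $W_1(1)=W_2(1)$. Let
$$D=G\bigl(1_B(W_1^p-W_2^p)\bigr)=\frac{W_1-1}{\lambda_1}-\frac{W_2-1}{\lambda_2}.$$
Then $D(1)>0$. If $\s=1$, Newton's theorem gives $D(1)=0$, a contradiction.

If $\s=2$, it gives $\D D=0$ outside $B$. So $E=D-D(1)r^{2-n}$ vanishes for $r\ge1$, and it is $C^3$ across $r=1$. We have
$$W_1-W_2=\lambda_2E+\Bigl(\frac{\lambda_2}{\lambda_1}-1\Bigr)r^{2-n}\Bigl[W_1(1)-1-r^{n-2}(W_1(r)-1)\Bigr].$$
The function $W_1-1$ is the Newtonian potential of a positive radial function, so $r^{n-2}(W_1-1)$ has positive derivative. Hence the bracket is positive for $r<1$, and $W_1>W_2$ just below $r=1$. As long as $W_1>W_2$ on $(r,1)$, we have $\D^2E>0$ there, and integration from $1$ gives $\D E>0$ and $E>0$. Thus $W_1>W_2$ on $(0,1)$. This contradicts the equality of the integrals.

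\emph{Existence.} For $\beta>|B|$ let
$$N(\beta)=\sup\Bigl\{\int_B(\varphi+\alpha)_+^{p+1}-\beta\alpha^{p+1}\Bigr\},$$
where $\alpha\ge0$ and $\varphi$ is radial with $\|\varphi\|_{\dot H^\s(\R^n)}=1$. The function $N$ is finite and convex. Let $N_\infty=S_n^{-(p-1)/2}$ be the Sobolev constant. Testing with a normalized $U_{0,t}$ and $\alpha=t^{m/2}$ gives $N\ge N_\infty+ct^m-Ct^n$. Hence $N>N_\infty$.

Along a maximizing sequence $\alpha$ is bounded. By the Brezis--Lieb lemma, a weak limit $\varphi$ satisfies
$$N\le N\|\varphi\|^{p+1}+N_\infty(1-\|\varphi\|^2)^{(p+1)/2}.$$
So $\|\varphi\|=1$, and the supremum is attained, with $\alpha>0$. The maximizer satisfies $N\varphi=G(1_B(\varphi+\alpha)^p)$ and $\int_B(\varphi+\alpha)^p=\beta\alpha^p$.

The function $w=N^{-1/(p-1)}(\varphi+\alpha)$ is bounded, by standard regularity theory. By (F3) it solves \eqref{model}, with the given $\beta$. Since $N'(\beta)=-\alpha^{p+1}$ almost everywhere,
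$$\int T\,d\beta=-\frac1{S_n}\int N'N^{-\frac{p+1}{p-1}}d\beta\le\frac{p-1}{2S_n}N_\infty^{-\frac2{p-1}}=\frac{2\s}m.$$
\end{pf}

\begin{lem}\label{peak}
Let $\eta>0$. Let $\psi=(1+|X|^2/N+|X|^{2N})^{-1}$, where $N>n$ is a large integer. Then $\Sigma=\Sigma(\psi)$ is closed in $\{T>0\}$, and on $\Sigma$ we have
$$\beta>|B|/3,\qquad T\le C\min(1,\beta^{-1-1/p}),\qquad\beta T\le CT^{m/n}.$$
The function $T^*(\beta)=\max\{T:(T,\beta)\in\Sigma\}$, with $\max\emptyset=0$, satisfies
$$\int T^*d\beta<2\s/m+\eta.$$
\end{lem}
\begin{pf}
Solutions are radial and decreasing, by the method of moving planes. Indeed, for $\lambda>0$ let $X^\lambda$ be the reflection of $X$ in $\{X_1=\lambda\}$, and let $D_\lambda=(w(X)-w(X^\lambda))_+$ on $\{X_1>\lambda\}$. Since $\psi(X)<\psi(X^\lambda)$ there,
$$\sup D_\lambda\le C\,\sup G(\psi1_{D_\lambda>0})\,\sup D_\lambda,$$
with $C$ uniform for $\lambda$ bounded away from $0$. So $D_\lambda=0$ for large $\lambda$. If $D_{\lambda_0}=0$ and $\lambda_0>0$, the integral equation gives $w(X)<w(X^{\lambda_0})$. Then $1_{D_\lambda>0}\to0$ almost everywhere as $\lambda\to\lambda_0$, so $D_\lambda=0$ near $\lambda_0$. The plane therefore reaches the origin, from every direction.

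For $r\le1$ we have $\psi\ge1/3$. This gives $\beta>|B|/3$, and also $w(r)\ge cr^{2\s}w(r)^p$. Hence $w\le C\max(1,r^{-m/2})$, and $A,M\le C$, uniformly in $N$. This proves the bound on $T$, uniformly in $N$. Together with (F2), it also proves that $\Sigma$ is closed.

As $N\to\infty$, we have $\psi\to1_B$ and $|\psi'(r)|\,dr\to\delta_1$, and $\int_2^\infty|\psi'|r^ndr\to0$. Thus limits of points of $\Sigma(\psi)$ with $T>0$ belong to $\Sigma(1_B)$. The bound on $\int T^*$ follows from Lemma \ref{ind} and Fatou's lemma.

Now fix $N$. The remaining inequality says that $M\le CA$. Suppose that $M/A\to\infty$ along a sequence. Then $A\to0$, so $\int|X\cdot\n\psi|w^{p+1}=nAM\to0$, and $M\to0$ by dominated convergence. Moreover $\int_B|X|^2w^{p+1}=o(M^2)$. On $|X|\ge1$, $w$ is at most its mean over $B$, which is at most $A+CM$. Lemma \ref{small} gives $M=o(M)+O(M^p)$, which is absurd.
\end{pf}

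We fix this $\psi$. For a function $F$ on $\R^n$ we write
$$\hat F(x,t)=\int F(x+ty)\,d\omega(y),\qquad T(t)=c_*^{p+1}t^n/S_n.$$
We call $(x,t)$, $t>0$, an \emph{equilibrium} of $F$ if
$$\n_x\hat F=0,\qquad t\p_t\hat F=n\beta T(t)\quad\mbox{for some }(T(t),\beta)\in\Sigma.$$
By Lemma \ref{peak}, at an equilibrium we have
\begin{equation}\label{eqb}
t\le t_*,\qquad0<t\p_t\hat F\le C_0t^m,
\end{equation}
where $t_*$ and $C_0$ do not depend on $F$.

\begin{lem}\label{F}
There is a smooth function $F$ without equilibria which has the following properties. It is symmetric about the $x_1$-axis. Outside a compact set it is a polynomial with leading term $-\nu|x|^2$, $\nu>0$. It has exactly three critical points, all nondegenerate. In their order on the axis, they are a saddle $z$ with $\D F(z)<0$, a local minimum at $0$, and a maximum. Finally,
$$0=F(0)<F(z)<2\s/m+4\eta.$$
\end{lem}
\begin{pf}
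{\bf Step 1: construction.} Write $x=(x_1,x')$. Fix $\delta\in(0,1/2)$ so small that the function
$$T^\delta(s)=(1+\delta)\max\{T^*(\beta):|\beta/s-1|\le\delta\}$$
has integral less than $2\s/m+2\eta$. This is possible because $T^*$ is upper semicontinuous and has a monotone integrable majorant. The function $T^\delta$ is bounded and upper semicontinuous. It vanishes for $s\le2s_z$, where $s_z=|B|/10$.

Let $\varphi_1(x')$ be smooth, radial and nondecreasing, equal to $0$ for $|x'|\le\varrho$ and constant for $|x'|\ge2\varrho$. Normalize it by $\int_{\R^n}\varphi_1|x|^{-2n}dx=1$. Since $\hat\varphi_1(0,t)=T(t)\int\varphi_1\,(t^2+|x|^2)^{-n}dx$, we have for large $\varrho$
\begin{equation}\label{phi}
\frac{\hat\varphi_1(0,t)}{T(t)},\ \frac{t\p_t\hat\varphi_1(0,t)}{nT(t)}\in[1-\delta,1+\delta]\qquad(t\le t_*).
\end{equation}
We also take $\varrho$ so large that $\varphi_1(\infty)>2+\sup T^\delta$. Let $\varphi_2=|x'|^2/(1+|x'|^2)$.

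Let $t_1>0$ be small. Choose $s_1>2s_z$ so large that $T<T(t_1)$ at all points of $\Sigma$ with $\beta\ge s_1/2$. Put $s_y=s_1+2$. Let $\chi(s)$ be smooth and nondecreasing, equal to $0$ for $s\le s_1$ and to $\chi_\infty=C_1t_1^{m-2}$ for $s\ge s_1+1$, with $\chi'\le2\chi_\infty$. Here $C_1$ is chosen, independently of $t_1$, so that
\begin{equation}\label{chi}
\chi_\infty\,t\p_t\hat\varphi_2(0,t)>2C_0t^m\qquad(t\le t_1).
\end{equation}
Next choose a smooth $c(s)$ with $c'<0$ on $(s_z,s_y)$, $c'>0$ off $[s_z,s_y]$, $c''(s_z)<0<c''(s_y)$, and $c'=1$ for large $|s|$. We require
\begin{equation}\label{c}
\begin{array}{ll}
-c'>T^\delta&\mbox{on }(s_z,s_1],\\[2pt]
-c'>\hat\varphi_1(0,t_1)+\chi'\hat\varphi_2(0,t_1)&\mbox{on }[s_1,s_1+1].
\end{array}
\end{equation}
The last right-hand side is $O(t_1^m)$. So for small $t_1$ we can also require $|c'|<\varphi_1(\infty)-1$ and $c(s_z)-c(s_y)<2\s/m+3\eta$.

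Finally, let $\theta(s)$ be smooth, positive and nondecreasing, equal to $s$ on $[s_z/2,s_y+1]$ and constant for large $|s|$. For large $L$ we set
$$F_0=c(s)+\theta(s)\varphi_1(x')+(\chi(s)+L^{-3})\varphi_2(x'),\qquad s=x_1/L.$$
This function is strictly increasing in $|x'|$. Its only critical points are $z=(Ls_z,0)$ and $y=(Ls_y,0)$. They are nondegenerate, $y$ is a local minimum, and $\D F_0(z)<0$ for large $L$. Outside a compact set, $\p_1F_0$ has a positive lower bound.

{\bf Step 2: $F_0$ has no equilibrium for large $L$.} Suppose that it has one for a sequence $L\to\infty$. Convolution in $x'$ with a radially decreasing kernel preserves radial monotonicity, so $x'=0$. At $x'=0$, Taylor's formula and the symmetry of $d\omega$ give, for $t\le t_*$,
\begin{align*}
L\p_1\hat F_0&=c'+\theta'\hat\varphi_1+\chi'\hat\varphi_2+O(1/L),\\
t\p_t\hat F_0&=\theta\,t\p_t\hat\varphi_1+\chi\,t\p_t\hat\varphi_2+E.
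\end{align*}
Here $E=O(t^2/L^2)$. If $t\to0$, then more precisely $E=(t/L)^2\bigl(c''(s)\int y_1^2d\omega+o(1)\bigr)$, because $\varphi_1$ and $\varphi_2$ vanish at $x'=0$. By the first line, along a subsequence $(s,t)$ has a limit, with $s\in[s_z,s_y]$.

Suppose that the limit of $t$ is positive. In the limit we obtain $(T(t),\beta)\in\Sigma$ with
$$-c'(s)=\hat\varphi_1+\chi'\hat\varphi_2>0,\qquad n\beta T(t)=s\,t\p_t\hat\varphi_1+\chi\,t\p_t\hat\varphi_2.$$
If $s\le s_1$, then \eqref{phi} gives $|\beta/s-1|\le\delta$ and $-c'(s)\le T^\delta(s)$. This contradicts \eqref{c}. If $s>s_1$, then $\beta\ge s_1/2$, and so $t<t_1$. This contradicts \eqref{c} if $s\le s_1+1$, and it contradicts \eqref{chi} and \eqref{eqb} otherwise.

Suppose that $t\to0$. Then $s\to s_y$ or $s\to s_z$. In the first case $t\p_t\hat F_0\ge ct^2$, which contradicts \eqref{eqb} because $m>2$. In the second case $E<0$ and $\chi=0$, so $\beta\le(1+\delta)s<|B|/3$. This contradicts Lemma \ref{peak}.

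{\bf Step 3: modification at infinity.} Fix such an $L$, and write $F_0=x_1/L+F_1$. The function $F_1$ and its derivatives are bounded. Let $\zeta$ be a radial cut-off, equal to $1$ on $B$ and supported in $B_2$. For large $r$ put
$$F=x_1/L+\zeta(x/r)F_1-|x|^2/r^2.$$
As $r\to\infty$, $F\to F_0$ in $C^\infty_{loc}$, with $D^2F$ uniformly bounded. Let $t\le t_*$. We have $\p_1F>0$ and $\p_1\hat F>0$ on $B_{3r}$ minus a fixed compact set. Outside $B_{3r}$ we have $t\p_t\hat F\le-ct^2r^{-2}+Ct^nr^{-n}<0$.

Hence the critical points of $F$ are those near $z$ and $y$, together with the maximum $(r^2/2L,0)$, and all equilibria lie in a fixed compact set. As $r\to\infty$, equilibria cannot converge to a point with $t>0$, by Step 2. So they would converge to $(z,0)$ or $(y,0)$. There $t\p_t\hat F=(c\,\D F_0+o(1))t^2$, with $c>0$ and $\D F_0\ne0$, which contradicts \eqref{eqb}. Thus there is no equilibrium for large $r$. We finish by translating the minimum to $0$ and subtracting a constant.
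\end{pf}

\begin{pfn}{Theorem \ref{t3}}
{\bf Step 1: the function $K$.} We identify $S^n$ with $\R^n\cup\{\infty\}$. For large $R$, set
$$K(x)=1-R^{-m}\zeta(x/R)F(x)+R^{2\s}\psi(X),\qquad X=Rx/|x|^2.$$
This is a smooth positive function on $S^n$. We have $R^m(K-1)\to-F$ in $C^\infty_{loc}(\R^n)$, and $K-1\ge-CR^{-m}$. Put $k(D)=R^{-m}D^2+R^{2\s}(D/R)^{2N}$. For a fixed large $r_0$ and $r_0\le|x|\le4R$,
\begin{equation}\label{K}
x\cdot\n K\ge c\,k(|x|),\qquad|x|^i|\n^i(K-1)|\le Ck(|x|)\quad(i\le3).
\end{equation}
For $|X|\le1/2$ we have $K=1+R^{2\s}\psi(X)$.

So $K$ has four critical points, all nondegenerate. In decreasing order of their values, they are the maxima $y_0=\infty$ and $y_1=0$, a saddle $y_2$ near $z$ with $\D K(y_2)>0$, and a minimum. The half-axis through $y_2$ joins $y_1$ to $y_0$ in $\{K\ge K(y_2)\}$. Thus $(A_0)$--$(A_3)$ hold with $l=1$ and $\bar c=K(y_2)$. Moreover $\min K\to1$, and
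$$h(y_1)=1,\qquad h(y_0)=R^{-m}(1+o(1)),\qquad\bar c^{\,-m/2\s}=1+\frac m{2\s}R^{-m}(F(z)+o(1)).$$
By Lemma \ref{F}, the inequalities of the theorem hold, after renaming $\eta$. It remains to show that there is no solution for large $R$. Suppose that $u=G(Ku^p)$ for a sequence $R\to\infty$. The Kelvin transform $w(X)=|x|^mu(x)$ satisfies
$$w=G(K^*w^p),\qquad K^*=R^{-2\s}K,$$
and $K^*\to\psi$ in $C^2_{loc}$.

{\bf Step 2: a priori bounds.} We claim that
\begin{equation}\label{ap}
Ku^{p-1}|x|^{2\s}=K^*w^{p-1}|X|^{2\s}\le C.
\end{equation}
Otherwise, let $a$ be a maximum point of this quantity, and let $D=|a|$. Since $|x||\n K|\le CK$, rescaling at $a$ produces a bubble of scale $tD$, with $t\to0$. We apply Lemma \ref{one} in three cases. Whenever we truncate $K$ from above, the excess is put into $g_j$.

\emph{Case 1: $D$ is bounded.} Take $F_j=\min\{R^m(K(a+\cdot)-1),\,C(1+|\cdot|^2),\,R^m\}$ and $\e_j=R^{-m}/K(a)$. The lemma shows that $a$ tends to a critical point of $F$ with $\D F\ge0$, that is, to $0$. It also gives $R^m\n K(a)=O(tD)=o(|a|)$. This contradicts the nondegeneracy of $F$ at $0$.

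\emph{Case 2: $D\to\infty$ and $D\le R$.} Take $F_j=\min\{(K(a+D\,\cdot)-1)/k(D),\,C\}$ and $\e_j=k(D)/K(a)$. By \eqref{K}, $F_j$ is bounded in $C^3$ near $0$ and $|\n F_j(0)|\ge c$. This contradicts the lemma.

\emph{Case 3: $D\ge R$.} In the variable $X$, the lemma gives $\n K^*=o(|X|)$ at the point corresponding to $a$. But $|\n K^*|\ge c|X|$ on $B$. This proves \eqref{ap}.

By \eqref{ap}, the Harnack inequality holds on dyadic annuli. Averaging the kernel over spheres, we find that $u(x)$ is comparable to $\int Ku^p(x')(|x|+|x'|)^{-m}dx'$. This integral is nonincreasing in $|x|$, and its product with $|x|^m$ is nondecreasing. Let
$$\mu=\int_{|x|<R}Ku^p\,dx+\int_{|X|<1}K^*w^p\,dX.$$
Then $\mu$ is comparable to $w$ on $|X|=1$, so $\mu\le C$. We obtain
\begin{equation}\label{bd}
\begin{array}{ll}
u\le C\min(|x|^{-m/2},\mu|x|^{-m})&\mbox{for }|x|\le R,\\[2pt]
w\le C\min(|X|^{-m/2},\mu|X|^{-m})&\mbox{for }|X|\le1.
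\end{array}
\end{equation}
In particular $w\le C\mu$ for $|X|\ge1$, and
\begin{equation}\label{neck}
\int_{D<|x|<R/D}Ku^p\le C\mu^pD^{-2\s}\qquad(1\le D\le\sqrt R).
\end{equation}

{\bf Step 3: passage to the limit.} Along a subsequence, $u\to u_\infty$ and $w\to w_\infty$ locally uniformly on $\R^n\setminus\{0\}$. By \eqref{bd}, $u_\infty=G(u_\infty^p)$, and the Kelvin transform of $u_\infty$ is locally bounded. So $u_\infty=0$ or $u_\infty=U_{a,t}$.

Split the integral defining $w$ into the regions $|x|<D$, $D<|x|<R/D$ and $|X|<D$. Using \eqref{neck}, we get
$$w_\infty=A+G(\psi w_\infty^p),\qquad A=\gamma_n\int u_\infty^p=\lim_{|x|\to\infty}|x|^mu_\infty(x).$$
In the same way, $w_\chi\to A+G((1-\chi)\psi w_\infty^p)$ in $C^1_{loc}(\R^n)$ for every cut-off $\chi$ equal to $1$ near $0$. We pass to the limit in \eqref{P2} for $w$, using \eqref{bd}, and then let $\chi\to1$. This gives the second equation of \eqref{model} for $w_\infty$.

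Since $w^{p+1}dX=R^nu^{p+1}dx$, the Kazdan--Warner identities for translations and dilations in $x$ read
\begin{equation}\label{KW}
\begin{aligned}
\int\n\bigl(\zeta(x/R)F\bigr)u^{p+1}dx&=O(1/R),\\
\int x\cdot\n\bigl(\zeta(x/R)F\bigr)u^{p+1}dx&=-\int X\cdot\n\psi\,w^{p+1}dX.
\end{aligned}
\end{equation}
By \eqref{bd}, dominated convergence applies to both.

Suppose that $u_\infty=U_{a,t}$. Then $A=c_*t^{m/2}$, so $w_\infty$ defines a point $(T(t),\beta)\in\Sigma$. The limit of \eqref{KW} is
$$\n_x\hat F(a,t)=0,\qquad S_n\,t\p_t\hat F(a,t)=nAM=nS_n\beta T(t).$$
Thus $(a,t)$ is an equilibrium, which contradicts Lemma \ref{F}.

Suppose that $u_\infty=0$. Then $A=0$, so $w_\infty=0$ by the second equation of \eqref{model}, and $\mu\to0$. Apply \eqref{P2} to $w$ with $\chi=\zeta$. By (F2), $w_\chi$ and $\n w_\chi$ are $O(\mu)$ on $B_2$, and hence
$$\int|X\cdot\n\psi|\,w^{p+1}\le C\mu^2.$$
Since $x\cdot\n F\ge c|x|^2$ near $0$, \eqref{KW} and \eqref{bd} then give $\int_B|x|^2u^{p+1}\le C\mu^2$. We also have $\int_B|X|^2w^{p+1}\le C\mu^2$. Lemma \ref{small}, applied to $u$ and to $w$, and \eqref{neck} with $D=1$ yield
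$$\mu=o(\mu)+O(\mu^p).$$
This contradiction completes the proof.
\end{pfn}

\end{document}
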